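\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[centertags]{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\ee}{\varepsilon}
\newcommand{\strong}{\mathrm{Str}}
\newcommand{\udhl}{\mathrm{UDHL}}
\newcommand{\dens}{\mathrm{dens}}
\newcommand{\ave}{\mathbb{E}}
\newcommand{\bfcs}{\mathbf{S}}
\newcommand{\bfct}{\mathbf{T}}
\newcommand{\bfcu}{\mathbf{U}}
\newcommand{\bfcx}{\mathbf{X}}
\newcommand{\bfcy}{\mathbf{Y}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\meg}{\geqslant}
\newcommand{\mik}{\leqslant}
\newcommand{\con}{\smallfrown}

\begin{document}

\title{Exponential bounds for dense subsets of products of finite trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider homogeneous trees with branching numbers $b_1,...,b_d$ and set $B=b_1\cdots b_d$. Dodos, Kanellopoulos and Tyros proved that a subset of their level product which has density at least $\ee$ on sufficiently many levels contains the level product of strong subtrees of height $k$ with a common level set. Their bound for the required number of levels, $\udhl(b_1,...,b_d|k,\ee)$, is of Ackermann type in $d$. We prove the following.
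\medskip

\noindent \textit{For every $k\meg 2$ and every $0<\ee\mik 1$ we have
\[ \udhl(b_1,...,b_d|k,\ee)\mik 2^{d+7}\, B^{k-1}\, \ee^{-1}\log(2/\ee). \]}

The order of magnitude in $\ee$ is optimal. For $d\meg 2$ exponential growth in $k$ is unavoidable, since we also prove a lower bound of order $(B/\max_i b_i)^{k}$. The exact base of the exponential remains open for fixed $\ee$, but we show that $B/\max_i b_i$ gives the exact threshold between polynomial and exponential growth when $\ee$ tends to $1$.
\end{abstract}

\maketitle


\section{Introduction}

\subsection{Statement of the problem and the main results}

Ramsey theory for trees rests on the Halpern--L\"{a}uchli Theorem \cite{HL}; see \cite{DK,Mi}. That theorem takes a finite coloring of the \textit{level product}
\[ \bigcup_{n\in\nn} T_1(n)\times ...\times T_d(n) \]
of finitely many trees and finds strong subtrees, with a common level set, whose level product is monochromatic. (The definitions are recalled in \S 2.) A density version, conjectured by R. Laver, was proved in \cite{DKK} for \textit{homogeneous} trees. These are the trees with a single root in which all nodes have the same finite number, at least $2$, of immediate successors. This number is the \textit{branching number} of the tree.

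Throughout the paper $d\meg 1$ and $b_1,...,b_d\meg 2$ are integers, $T_i$ is a homogeneous tree with branching number $b_i$, and
\begin{equation} \label{e11}
B=b_1\cdots b_d, \qquad b=\max\{b_1,...,b_d\}, \qquad A=B/b.
\end{equation}
For a subset $D$ of the level product, $\dens_n(D)$ is the proportion of the elements of $T_1(n)\times ...\times T_d(n)$ that belong to $D$. Logarithms are natural. Our starting point is the following finite theorem of P. Dodos, V. Kanellopoulos and K. Tyros.

\begin{thm}[{\cite[Theorem 3]{DKT}}] \label{t11}
Given $k\meg 1$ and $0<\ee\mik 1$, there is an integer $N$ such that whenever $L\subseteq\nn$ is finite, $|L|\meg N$ and $\dens_n(D)\meg\ee$ for all $n\in L$, the set $D$ contains the level product of strong subtrees $S_1,...,S_d$ of $T_1,...,T_d$ of height $k$ with a common level set.
\end{thm}

The smallest such $N$ is written $\udhl(b_1,...,b_d|k,\ee)$. The proof in \cite{DKT} is by induction on $d$ and produces bounds of Ackermann type in $d$. Our main result replaces them with a single exponential. It needs only an assumption on the average density, and it also counts the subtrees.

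\begin{thm} \label{t12}
Let $k\meg 2$ and $0<\ee\mik 1$. Let $L$ be a finite subset of $\nn$ with
\begin{equation} \label{e12}
|L|\meg 112\cdot 2^d\, B^{k-1}\, \ee^{-1}\log(2/\ee),
\end{equation}
and let $D$ be a subset of the level product of $(T_1,...,T_d)$ with $\sum_{n\in L}\dens_n(D)\meg \ee|L|$. Then there is $\sigma\subseteq L$ with $|\sigma|=k$ such that, among all tuples $(S_1,...,S_d)$ of strong subtrees with level set $\sigma$, a proportion of at least
\[ (\ee/2)^{12B^{k-1}} \]
have their level product contained in $D$. In particular,
\begin{equation} \label{e13}
\udhl(b_1,...,b_d|k,\ee)\mik 2^{d+7}\, B^{k-1}\, \ee^{-1}\log(2/\ee).
\end{equation}
\end{thm}

For comparison, if each element is put in $D$ independently with probability $\ee$, then the expected proportion is $\ee^{1+B+...+B^{k-1}}$ for every $\sigma$. Applying Theorem \ref{t12} to the color of largest average density, we obtain a single exponential bound for the coloring theorem as well.

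\begin{cor} \label{c13}
Let $k,r\meg 2$ and $N\meg 2^{d+7}B^{k-1}r\log(2r)$. For every $r$-coloring of the first $N$ levels of the level product there are strong subtrees of height $k$, with a common level set, whose level product is monochromatic.
\end{cor}

The second result shows how close (\ref{e13}) is to the truth.

\begin{thm} \label{t14}
Let $k\meg 2$.
\begin{enumerate}
\item[(a)] If $0<\ee\mik 1/8$, then
\[ \udhl(b_1,...,b_d|k,\ee)\meg \tfrac{1}{20}(k-1)\,B\,\ee^{-1}\log(2/\ee). \]
\item[(b)] If $0<\ee<1$, then
\[ \udhl(b_1,...,b_d|k,\ee)\meg \frac{1-\ee}{32\,\ee\log B}\, A^{k-1}. \]
\end{enumerate}
\end{thm}

Thus, for fixed $b_1,...,b_d$ and fixed $k\meg 2$,
\[ \udhl(b_1,...,b_d|k,\ee)=\Theta\big(\ee^{-1}\log(1/\ee)\big) \quad \text{as } \ee\to 0. \]
For $k=2$ and $\ee\mik 1/8$ the two bounds differ by a factor depending only on $d$, so the dependence on the branching numbers is optimal too. For fixed $0<\ee<1$,
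\begin{equation} \label{e14}
A\mik \liminf_{k\to\infty} \udhl(b_1,...,b_d|k,\ee)^{1/k}\mik \limsup_{k\to\infty} \udhl(b_1,...,b_d|k,\ee)^{1/k}\mik B.
\end{equation}
If $d\meg 2$, then $A\meg 2$ and the growth in $k$ is exactly of exponential type. For instance, for $d$ dyadic trees it lies between $2^{(d-1)k}$ and $2^{dk}$, up to constant factors.

We have not been able to close the gap in (\ref{e14}), and we conjecture that the limit exists and equals $A$. Our last result shows that $A$ is the correct base for sets of density close to $1$.

\begin{thm} \label{t15}
Let $d\meg 2$ and $k\meg 2$. If $0\mik 1-\ee\mik A^{1-k}/6$, then
\[ \udhl(b_1,...,b_d|k,\ee)\mik 3b^2k^4\log A. \]
\end{thm}

Combined with Theorem \ref{t14}(b), this identifies a threshold. For $d\meg 2$, the numbers $\udhl(b_1,...,b_d|k,1-\gamma^k)$ are bounded by a polynomial in $k$ if $0<\gamma<1/A$, and they grow exponentially if $1/A<\gamma<1$.

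\subsection{Related work}

A single tree was studied by R. Bicker and B. Voigt \cite{BV} and by H. Furstenberg and B. Weiss \cite{FW}. For $d=1$, J. Pach, J. Solymosi and G. Tardos \cite{PST} proved a bound which is linear in $k$, and so is better than (\ref{e13}) in that variable. They also found the order of magnitude of the coloring numbers of the dyadic tree. Theorem \ref{t14}(b) shows that linear growth does not extend to two or more trees.

For $d\meg 2$ we know of no earlier improvement of the bounds in \cite{DKT}. The density Carlson--Simpson Theorem \cite{DKT2} is a far-reaching extension of Theorem \ref{t11}, but it also comes with very large bounds. The estimates for the coloring problem in \cite{So} and \cite[\S 10]{DKT} rely on S. Shelah's bounds for the Hales--Jewett numbers \cite{Sh1}. A recent preprint of Shelah \cite{Sh2} gives a bound in the Grzegorczyk class $\mathcal{E}^5$ for the density Hales--Jewett numbers; that class goes far beyond exponential growth. Arithmetic configurations in products of trees are studied in \cite{BF,FS}, where the problem is different from the one considered here.

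Our proofs use none of these theorems, but several ideas have clear antecedents. Counting complete multipartite configurations by convexity goes back to T. K\H{o}v\'{a}ri, V. T. S\'{o}s and P. Tur\'{a}n \cite{KST} and to P. Erd\H{o}s \cite{Er}. The idea that a failure to branch at a node forces a multiplicative gain underlies \cite[Lemma 3]{PST}. The example for Theorem \ref{t14}(a) is an adaptation of the ``random split'' construction of \cite{PST}, and the one for Theorem \ref{t14}(b) is the usual first moment construction of a hypergraph without large complete multipartite subgraphs. The main new ingredient is Lemma \ref{l51}, which treats all $d$ trees at once and removes the induction on $d$.

\subsection{Organization of the paper}

Notation and elementary facts are collected in \S 2. The proof of Theorem \ref{t12} is sketched in \S 3, its three steps occupy \S 4--\S 6, and they are combined in \S 7. Theorems \ref{t14} and \ref{t15} are proved in \S 8 and \S 9 respectively; these two sections depend only on \S 2.


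\section{Background material}

We write $\nn=\{0,1,2,...\}$ and $[d]=\{1,...,d\}$. Averages over finite sets are denoted by $\ave$, and the \textit{density} of a subset of a finite set is its proportion in that set.

\subsection{Trees and words}

Let $P_i=\{0,...,b_i-1\}$. Up to isomorphism, $T_i$ is the set of finite words over $P_i$ ordered by end-extension, and we work with this model. Thus $T_i(n)=P_i^n$. We denote the length of a word $t$ by $|t|$, its initial segment of length $m$ by $t|m$, and concatenation by $t^{\con}s$. Every word counts as an extension of itself. Set
\[ \bfct=(T_1,...,T_d) \quad \text{and} \quad P=P_1\times ...\times P_d, \]
so that $|P|=B$. We identify an element $t=(t_1,...,t_d)$ of $T_1(n)\times ...\times T_d(n)$ with a word in $P^n$. The \textit{weight} of a finite set $E$ of words over $P$ is
\[ w(E)=\sum_{n\in\nn}\dens_n(E). \]

\subsection{Strong subtrees}

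Let $\sigma=\{l_0<...<l_{k-1}\}\subseteq \nn$. A \textit{strong subtree} of $T_i$ with \textit{level set} $\sigma$ is a set $S=S(0)\cup ...\cup S(k-1)$, with $S(j)\subseteq T_i(l_j)$, such that
\begin{enumerate}
\item[(a)] $S(0)$ consists of one node, the \textit{root} of $S$, and
\item[(b)] for $j<k-1$, the set $S(j+1)$ consists of exactly one extension of $s^{\con}p$ for each $s\in S(j)$ and each $p\in P_i$.
\end{enumerate}
Its \textit{height} is $k$. The set of all these subtrees is denoted by $\strong_\sigma(T_i)$. For $t\in T_i$ with $|t|\mik\min\sigma$, let $\strong_\sigma(T_i|t)$ consist of those whose root extends $t$. The cardinality of this set depends on $t$ only through $|t|$. Consequently, if $|t|<\min\sigma$, then the sets $\strong_\sigma(T_i|t^{\con}p)$, $p\in P_i$, partition $\strong_\sigma(T_i|t)$ into parts of equal size.

The elements $\bfcs=(S_1,...,S_d)$ of
\[ \strong_\sigma(\bfct)=\strong_\sigma(T_1)\times ...\times\strong_\sigma(T_d) \]
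are the \textit{vector strong subtrees} with level set $\sigma$. The root of $\bfcs$ is the tuple of the roots of the $S_i$, and $\otimes\bfcs=\bigcup_{j<k} S_1(j)\times ...\times S_d(j)$ is its level product. Every word in $\otimes\bfcs$ extends the root of $\bfcs$.

\subsection{Arrays}

Let $m\mik\min\sigma$ and $t\in P^m$. An \textit{array above $t$} is a family
\[ \bfcx=(X_{i,p})_{i\in[d],\, p\in P_i} \quad \text{with} \quad X_{i,p}\in\strong_\sigma(T_i|t_i). \]
Its \textit{$i$-th row} is $(X_{i,p})_{p\in P_i}$. For $p=(p_1,...,p_d)\in P$ we set
\[ \bfcx_p=(X_{1,p_1},...,X_{d,p_d})\in\strong_\sigma(\bfct). \]
If $m<\min\sigma$ and $X_{i,p}\in\strong_\sigma(T_i|t_i^{\con}p)$ for all $i\in[d]$ and $p\in P_i$, then we say that $\bfcx$ is \textit{split}. In this case $t*\bfcx$ denotes the tuple whose $i$-th coordinate is $\{t_i\}\cup\bigcup_{p\in P_i}X_{i,p}$. The next fact is immediate from the definitions.

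\begin{fact} \label{f21}
Let $m<\min\sigma$. The map $(t,\bfcx)\mapsto t*\bfcx$ is a bijection from the set of pairs in which $t\in P^m$ and $\bfcx$ is a split array above $t$, onto $\strong_{\sigma\cup\{m\}}(\bfct)$. The number of split arrays above $t$ is the same for all $t\in P^m$. Moreover,
\[ \otimes(t*\bfcx)=\{t\}\cup\bigcup_{p\in P}\otimes\bfcx_p. \]
\end{fact}

\subsection{Inequalities between means}

Inequalities like (\ref{e22}) below are familiar from the problem literature, as relatives of Sur\'{a}nyi's inequality. We include a proof.

\begin{fact} \label{f22}
Let $r\meg 2$ and $x_1,...,x_r\meg 0$. Then
\begin{equation} \label{e21}
x_1\cdots x_r\mik \big(\ave_{j}\, x_j\big)^r\mik \ave_{j}\, x_j^r
\end{equation}
and
\begin{equation} \label{e22}
2\big(\ave_{j}\, x_j\big)^r\mik x_1\cdots x_r+\ave_{j}\, x_j^r.
\end{equation}
\end{fact}

\begin{proof}
The inequalities in (\ref{e21}) are classical, and (\ref{e22}) is an identity for $r=2$. Let $r\meg 3$. By homogeneity, it suffices to show that $f(x)=x_1\cdots x_r+\ave_j\, x_j^r$ is at least $2$ on the simplex $\{x: x_j\meg 0,\ \ave_j\, x_j=1\}$.

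Let $x$ be a point where $f$ attains its minimum. If all its coordinates are equal, then $f(x)=2$. Otherwise, we may assume that $x_1$ is a largest coordinate and $x_2<x_1$ is a smallest one. Moving mass from $x_1$ to $x_2$ cannot decrease $f$, and so
\[ 0\mik \frac{\partial f}{\partial x_2}-\frac{\partial f}{\partial x_1}=(x_1-x_2)\Big(x_3\cdots x_r-\sum_{j=0}^{r-2}x_1^{r-2-j}x_2^j\Big). \]
Since $x_3\cdots x_r\mik x_1^{r-2}$, this forces $x_2=0$ and $x_3=...=x_r=x_1=r/(r-1)$. Then $f(x)=\big(1+\frac{1}{r-1}\big)^{r-1}\meg 2$ by Bernoulli's inequality.
\end{proof}


\section{Outline of the argument}

We choose the levels of $\sigma$ from the largest to the smallest. At each stage we have a family $\cf$ of vector strong subtrees, with a fixed level set, whose level products lie in $D$. By Fact \ref{f21}, adding a level means finding $t\in D$ and a split array $\bfcx$ above $t$ with $\bfcx_p\in\cf$ for all $p\in P$.

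Suppose we drop the requirement that the array be split, and let $\varphi(t)$ be the proportion of arrays above $t$ that have the desired property. If $\cf$ has density $\alpha$, then by convexity $\varphi$ is at least $\alpha^B$ at the empty word, and it is a submartingale along the levels. The key point is that at a node where split arrays are scarce, $\varphi$ grows on average by a factor depending only on $d$. Since $\varphi\mik 1$, this can happen only about $B\log(1/\alpha)$ times. So we can add a level, provided that the root of every member of $\cf$ has that many predecessors in $D$.

In Step 1 we discard a small part of $D$ to secure enough predecessors for all stages in advance. In Step 2 we prove the growth estimate, and in Step 3 we use it to add a level. Each new level multiplies $\log(1/\alpha)$ by roughly $B$, which accounts for the factor $B^{k-1}$ in (\ref{e12}).


\section{Step 1: securing predecessors}

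Let $L$ be a nonempty finite subset of $\nn$, and let $v,M\meg 1$ be integers. For $n\in L$, let $L(n,M)$ consist of the $M$ largest elements of $L$ that are smaller than $n$, or of all of them if there are fewer than $M$. For $E\subseteq\bigcup_{n\in L}P^n$ define
\begin{equation} \label{e41}
E[v,M]=\big\{t\in E: t|m\in E \text{ for at least $v$ elements $m$ of } L(|t|,M)\big\}.
\end{equation}

\begin{lem} \label{l41}
We have $w\big(E[v,M]\big)\meg w(E)-v\big(|L|/M+1\big)$.
\end{lem}

\begin{proof}
Cut $L$ into $\lceil |L|/M\rceil$ blocks, each made of at most $M$ consecutive elements of $L$. Fix $x\in P^{\max L}$ and a block. If $n$ is in the block, then all smaller elements of the block lie in $L(n,M)$. Hence, among the elements $n$ of the block with $x|n\in E$, only the first $v$ can have $x|n\notin E[v,M]$. So there are at most $v\lceil |L|/M\rceil$ elements $n\in L$ with $x|n\in E\setminus E[v,M]$. Averaging over $x$ gives the result.
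\end{proof}


\section{Step 2: comparing arrays with split arrays}

Fix a nonempty finite set $\sigma\subseteq\nn$ and a family $\cf\subseteq\strong_\sigma(\bfct)$. Call an array $\bfcx$ \textit{complete} if $\bfcx_p\in\cf$ for every $p\in P$. For a word $t$ over $P$ with $|t|\mik\min\sigma$, let $\varphi(t)$ be the proportion of the arrays above $t$ that are complete. If $|t|<\min\sigma$, let $\psi(t)$ be the proportion of the split arrays above $t$ that are complete, and set
\[ \varphi^+(t)=\ave_{q\in P}\,\varphi(t^{\con}q). \]

\begin{lem} \label{l51}
If $|t|<\min\sigma$, then $\varphi(t)\mik\varphi^+(t)$ and
\begin{equation} \label{e51}
\varphi(t)\mik (1-2^{-d})\,\varphi^+(t)+2^{-d}\,\psi(t).
\end{equation}
\end{lem}

\begin{proof}
We consider three ways to choose the $i$-th row of an array above $t$ at random.
\begin{enumerate}
\item[($\circ$)] The entries are independent and uniform in $\strong_\sigma(T_i|t_i)$.
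\item[($+$)] One letter $q\in P_i$ is chosen uniformly, and then the entries are independent and uniform in $\strong_\sigma(T_i|t_i^{\con}q)$.
\item[($\times$)] The entries are independent, and $X_{i,p}$ is uniform in $\strong_\sigma(T_i|t_i^{\con}p)$.
\end{enumerate}
For $\mu\in\{\circ,+,\times\}^d$, let $\Lambda(\mu)$ be the probability that the array is complete when the rows are chosen independently, the $i$-th one according to $\mu_i$. Then
\[ \Lambda(\circ,...,\circ)=\varphi(t), \qquad \Lambda(+,...,+)=\varphi^+(t), \qquad \Lambda(\times,...,\times)=\psi(t). \]

Fix $i\in [d]$ and fix all rows except the $i$-th. Every $\bfcx_p$ involves exactly one entry of the $i$-th row. Therefore there is a set $\mathcal{A}\subseteq\strong_\sigma(T_i|t_i)$, determined by the other rows, such that the array is complete if and only if every entry of the $i$-th row belongs to $\mathcal{A}$. For $q\in P_i$ let $x_q$ be the proportion of the members of $\strong_\sigma(T_i|t_i^{\con}q)$ that belong to $\mathcal{A}$. Under the rules $\circ$, $+$ and $\times$ for the $i$-th row, the conditional probability of completeness is, respectively,
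\[ \big(\ave_{q\in P_i}\, x_q\big)^{b_i}, \qquad \ave_{q\in P_i}\, x_q^{b_i}, \qquad \prod_{q\in P_i}x_q. \]
Now let $\mu^\circ,\mu^+,\mu^\times$ agree outside the $i$-th coordinate and take the indicated values there. Applying Fact \ref{f22} and averaging over the other rows, we get
\begin{equation} \label{e52}
\Lambda(\mu^\times)\mik\Lambda(\mu^\circ)\mik\Lambda(\mu^+) \quad \text{and} \quad \Lambda(\mu^\circ)\mik\tfrac12\big(\Lambda(\mu^+)+\Lambda(\mu^\times)\big).
\end{equation}
The first part of (\ref{e52}) shows that $\Lambda(\mu)\mik\varphi^+(t)$ for every $\mu$. In particular, $\varphi(t)\mik\varphi^+(t)$. Using the second part once in each coordinate, we obtain
\[ \varphi(t)\mik 2^{-d}\sum_{\mu\in\{+,\times\}^d}\Lambda(\mu). \]
One term of this sum equals $\psi(t)$ and each of the others is at most $\varphi^+(t)$. This proves (\ref{e51}).
\end{proof}

We also need the standard lower bound at the empty word.

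\begin{lem} \label{l52}
If $\cf$ has density at least $\alpha$ in $\strong_\sigma(\bfct)$, then $\varphi(\varnothing)\meg\alpha^B$.
\end{lem}

\begin{proof}
Let $\bfcx$ be a uniformly random array above $\varnothing$. For $0\mik i\mik d$, let $\pi_i$ be the probability that $\bfcx_p\in\cf$ for all $p\in P$ with $p_{i+1}=...=p_d=0$. Then $\pi_0\meg\alpha$ and $\pi_d=\varphi(\varnothing)$. For $i\in [d]$, conditioning on all rows except the $i$-th gives a random variable $Z\meg 0$ with $\pi_{i-1}=\ave Z$ and $\pi_i=\ave Z^{b_i}$. By Jensen's inequality $\pi_i\meg\pi_{i-1}^{b_i}$, and the lemma follows.
\end{proof}


\section{Step 3: adding a level}

\begin{lem} \label{l61}
Let $\sigma\subseteq\nn$ be nonempty and finite, let $n=\min\sigma$, and let $0<\alpha\mik 1$. Assume that we have
\begin{enumerate}
\item[(a)] a family $\cf\subseteq\strong_\sigma(\bfct)$ of density at least $\alpha$,
\item[(b)] a set $W\subseteq\{0,...,n-1\}$ with $|W|\mik M$ and a set $G\subseteq\bigcup_{m\in W}P^m$, and
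\item[(c)] an integer $v\meg 2^d\log(2/\alpha^B)$ such that the root of every member of $\cf$ has at least $v$ initial segments in $G$.
\end{enumerate}
Then there is $m\in W$ such that the family
\[ \cf^{(m)}=\big\{t*\bfcx: t\in G\cap P^m \text{ and $\bfcx$ is a complete split array above } t\big\} \]
has density at least $\alpha^B/M$ in $\strong_{\sigma\cup\{m\}}(\bfct)$. Here completeness refers to $\cf$.
\end{lem}

\begin{proof}
Let $\varphi$ and $\psi$ be as in \S 5 and put $\theta=1-2^{-d}$. For a word $t$ with $|t|\mik n$, let $g(t)$ be the number of proper initial segments of $t$ that belong to $G$. Thus $g(t^{\con}q)=g(t)+\mathbf{1}_G(t)$. For $|t|<n$ we have
\begin{equation} \label{e61}
\theta^{g(t)}\varphi(t)\mik \ave_{q\in P}\,\theta^{g(t^{\con}q)}\varphi(t^{\con}q)+2^{-d}\,\mathbf{1}_G(t)\psi(t).
\end{equation}
Indeed, if $t\notin G$ this follows from $\varphi(t)\mik\varphi^+(t)$, and if $t\in G$ it follows from (\ref{e51}) and $\theta^{g(t)}\mik 1$. Average (\ref{e61}) over $t\in P^m$ and sum over $m<n$. The sum telescopes and gives
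\begin{equation} \label{e62}
\varphi(\varnothing)\mik \ave_{t\in P^n}\,\theta^{g(t)}\varphi(t)+2^{-d}\sum_{m\in W}\ave_{t\in P^m}\,\mathbf{1}_G(t)\psi(t).
\end{equation}
If $t\in P^n$ and $\varphi(t)>0$, then $t$ is the root of a member of $\cf$, and so $g(t)\meg v$. Hence the first term on the right of (\ref{e62}) is at most $\theta^v\mik\exp(-2^{-d}v)\mik\alpha^B/2$. By Lemma \ref{l52}, it follows that
\[ \sum_{m\in W}\ave_{t\in P^m}\,\mathbf{1}_G(t)\psi(t)\meg 2^{d-1}\alpha^B\meg\alpha^B. \]
By Fact \ref{f21}, the term of this sum indexed by $m$ is the density of $\cf^{(m)}$. There are at most $M$ terms, and the lemma follows.
\end{proof}


\section{Proof of Theorem \ref{t12}}

\subsection{Numerical parameters}

Set $\ell=\log(2/\ee)$, so that $\ell\meg\log 2$, and set $\alpha_0=\ee/2$. For $1\mik j\mik k-1$ define
\[ v_j=\big\lceil 13\cdot 2^dB^j\ell\big\rceil, \qquad M_j=\big\lceil 2^{j+2}v_j/\ee\big\rceil, \qquad \alpha_j=\alpha_{j-1}^B/M_j. \]
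These numbers have the following properties.
\begin{enumerate}
\item[($\mathcal{P}$1)] $\sum_{j=1}^{k-1}v_j\big(|L|/M_j+1\big)\mik \ee|L|/2$.
\item[($\mathcal{P}$2)] $\alpha_j\meg(\ee/2)^{12B^j}$ for $0\mik j\mik k-1$.
\item[($\mathcal{P}$3)] $v_j\meg 2^d\log(2/\alpha_{j-1}^B)$ for $1\mik j\mik k-1$.
\end{enumerate}

To check ($\mathcal{P}$1), note that $2^dB^j\ell>1$, whence $v_j\mik 14\cdot 2^dB^j\ell$. By (\ref{e12}),
\[ \sum_{j=1}^{k-1} v_j\mik 28\cdot 2^dB^{k-1}\ell\mik\ee|L|/4. \]
Also $\sum_j v_j/M_j\mik\ee\sum_{j\meg 1}2^{-j-2}=\ee/4$.

For ($\mathcal{P}$2) we use $\ell/\ee=\ell e^{\ell}/2\mik e^{2\ell}/4$, together with $2^d\mik B$ and $2^j\mik B^j$. These give
\[ M_j\mik 15\cdot 2^{j+2}\,2^dB^j\ell/\ee\mik 16\,B^{2j+1}e^{2\ell}. \]
Since $\log B\mik (B-1)\log 2\mik (B-1)\ell$, we get $\log M_j\mik\big(6+(2j+1)(B-1)\big)\ell$. Therefore
\[ \frac{\log(1/\alpha_j)}{B^j}=\ell+\sum_{i=1}^j\frac{\log M_i}{B^i}\mik\Big(1+\frac{6}{B-1}+\frac{2B}{B-1}+1\Big)\ell\mik 12\ell. \]
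Finally, ($\mathcal{P}$2) yields $\log(2/\alpha_{j-1}^B)\mik \log 2+12B^j\ell\mik 13B^j\ell$, which proves ($\mathcal{P}$3).

\subsection{The recursive construction}

Using (\ref{e41}), define $E_{k-1}\supseteq ...\supseteq E_0$ by
\[ E_{k-1}=D\cap\bigcup_{n\in L}P^n \quad \text{and} \quad E_{j-1}=E_j[v_j,M_j] \quad (1\mik j\mik k-1). \]
By hypothesis $w(E_{k-1})\meg\ee|L|$. Lemma \ref{l41} and ($\mathcal{P}$1) give $w(E_0)\meg\ee|L|/2$, so there is $n_0\in L$ with $\dens_{n_0}(E_0)\meg\alpha_0$.

For $j=0,...,k-1$ we construct a set $\sigma_j$ and a family $\cf_j\subseteq\strong_{\sigma_j}(\bfct)$ satisfying the following conditions.
\begin{enumerate}
\item[(C1)] $\sigma_j\subseteq L$ and $|\sigma_j|=j+1$.
\item[(C2)] $\cf_j$ has density at least $\alpha_j$ in $\strong_{\sigma_j}(\bfct)$.
\item[(C3)] Every $\bfcs\in\cf_j$ has its root in $E_j$ and satisfies $\otimes\bfcs\subseteq D$.
\end{enumerate}
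Start with $\sigma_0=\{n_0\}$ and $\cf_0=E_0\cap P^{n_0}$, where a word is regarded as a vector strong subtree of height $1$.

Let $1\mik j\mik k-1$ and suppose that $\sigma_{j-1}$ and $\cf_{j-1}$ have been constructed. Set
\[ W=L(\min\sigma_{j-1},M_j) \quad \text{and} \quad G=E_j\cap\bigcup_{m\in W}P^m. \]
The root of any member of $\cf_{j-1}$ lies in $E_{j-1}=E_j[v_j,M_j]$, and so it has at least $v_j$ initial segments in $G$. By ($\mathcal{P}$3), Lemma \ref{l61} applies to $\cf_{j-1}$ with $\alpha=\alpha_{j-1}$, $v=v_j$ and $M=M_j$. Let $m$ be the level that it provides, and put $\sigma_j=\sigma_{j-1}\cup\{m\}$ and $\cf_j=\cf_{j-1}^{(m)}$. Conditions (C1) and (C2) are clear. Condition (C3) follows from Fact \ref{f21}, because $G\subseteq E_j\subseteq D$.

By ($\mathcal{P}$2), the set $\sigma=\sigma_{k-1}$ is as required. Finally, $\lceil 112x\rceil\mik 128x$ for $x\meg 1$, so (\ref{e13}) follows from (\ref{e12}). This completes the proof of Theorem \ref{t12}. \qed


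\section{Lower bounds}

Call a set of words over $P$ \textit{$k$-free} if it does not contain the level product of any vector strong subtree of height $k$. We will use the following observation. If $a$ is an initial segment of the root of a vector strong subtree, then deleting $a$ from the beginning of all its nodes gives a vector strong subtree of the same height.

\subsection{Spreading the weight}

The first lemma converts a $k$-free set of large weight into one that is dense on many levels.

\begin{lem} \label{l81}
Let $M\meg 1$ and let $D\subseteq\bigcup_{n<M}P^n$ be $k$-free. Then for every $0<\ee\mik 1$,
\[ \udhl(b_1,...,b_d|k,\ee)>w(D)/\ee-M. \]
\end{lem}

\begin{proof}
We may assume that $w(D)/\ee>M$. Let $Q=\lceil w(D)/\ee\rceil-1$, so that $Q\meg M$ and $w(D)/Q>\ee$. For large enough $h$ there are pairwise disjoint sets $C_0,...,C_{Q-1}\subseteq P^h$, all of the same density $\beta$, with $\beta w(D)\meg\ee$. Define
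\[ D'=\big\{c^{\con}a^{\con}t: 0\mik s<Q,\ c\in C_s,\ a\in P^s,\ t\in D\big\}. \]
Suppose that $\otimes\bfcs\subseteq D'$, and write the root of $\bfcs$ as $c^{\con}a^{\con}t$ as above. Every word of $\otimes\bfcs$ begins with $c^{\con}a$, and deleting this prefix sends it into $D$. Hence $D'$ is $k$-free.

For $M-1\mik n\mik Q-1$, the values $n-s$ with $0\mik s<Q$ include $0,...,M-1$, and so $\dens_{h+n}(D')=\beta w(D)\meg\ee$. The number of these levels is $Q-M+1\meg w(D)/\ee-M$.
\end{proof}

\subsection{Proof of Theorem \ref{t14}(a)}

The following is a density variant of the random split construction in \cite{PST}.

\begin{lem} \label{l82}
For every $M\meg 1$ there is a $2$-free set $D\subseteq\bigcup_{n<M}P^n$ with
\[ w(D)\meg (B-1)\log(1+M/B). \]
\end{lem}

\begin{proof}
For $0\mik m<n<M$ choose letters $\kappa(m,n)\in P$ independently and uniformly. Define $D$ level by level. A word $t\in P^n$ is put in $D$ unless there is $m<n$ such that $t|m\in D$ and $t$ extends $(t|m)^{\con}\kappa(m,n)$. If a vector strong subtree has level set $\{m<n\}$ and root $s\in D$, then its level product contains an extension of $s^{\con}\kappa(m,n)$ of length $n$, and this word is not in $D$. So $D$ is $2$-free.

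Let $x\in P^M$ be uniform and independent of $\kappa$. Set $V_n=|\{m<n: x|m\in D\}|$, $u_n=\ave V_n$ and $\lambda=B/(B-1)$. The words of $D$ of length less than $n$ depend only on the letters $\kappa(m',n')$ with $n'<n$. Given $x$ and these letters, the probability that $x|n\in D$ is $\lambda^{-V_n}$. By Jensen's inequality, $u_{n+1}\meg u_n+\lambda^{-u_n}$ for $n<M$, and hence
\[ \lambda^{u_{n+1}}\meg\lambda^{u_n}\big(1+\lambda^{-u_n}\log\lambda\big)=\lambda^{u_n}+\log\lambda. \]
As $u_0=0$, we get $\lambda^{u_M}\meg 1+M\log\lambda$. Since $1/B\mik\log\lambda\mik 1/(B-1)$, it follows that $u_M\meg(B-1)\log(1+M/B)$. But $u_M$ is the expectation of $w(D)$, so some choice of $\kappa$ works.
\end{proof}

Now let $0<\ee\mik 1/8$. Set $r=\lfloor 1/(8\ee)\rfloor\meg 1$ and $M=Br$, and let $D$ be given by Lemma \ref{l82}. Then $w(D)\meg (B/2)\log(1+r)$. Consider
\[ D^*=\big\{a^{\con}t: 0\mik j\mik k-2,\ a\in P^{jM},\ t\in D\big\}. \]
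This set has weight $(k-1)w(D)$ and lies in $k-1$ blocks of $M$ consecutive levels. It is also $k$-free. Indeed, a vector strong subtree of height $k$ with level product in $D^*$ would have two successive levels in the same block. It would then contain a vector strong subtree of height $2$ within that block, and deleting the prefix $a$ would contradict the fact that $D$ is $2$-free. By Lemma \ref{l81},
\[ \udhl(b_1,...,b_d|k,\ee)>(k-1)B\Big(\frac{\log(1+r)}{2\ee}-r\Big)\meg (k-1)B\,\frac{\log(1+r)}{4\ee}, \]
where we used $r\mik 1/(8\ee)$ and $\log(1+r)\meg 1/2$. Finally, $(1+r)^5\meg 16(1+r)\meg 2/\ee$, which gives part (a). \qed

\subsection{Proof of Theorem \ref{t14}(b)}

\begin{lem} \label{l83}
Let $k\meg 2$, $0<\eta<1$ and $M=\lceil (1-\eta)A^{k-1}/(4\log B)\rceil$. Then there is a $k$-free set $D\subseteq\bigcup_{n<M}P^n$ with $\dens_n(D)\meg\eta$ for all $n<M$.
\end{lem}

\begin{proof}
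By a \textit{box} at level $n$ we mean a set $Y_1\times ...\times Y_d$ with $Y_i\subseteq T_i(n)$ and $|Y_i|=b_i^{k-1}$ for all $i$. The last level of the level product of a vector strong subtree of height $k$ is a box at some level $n\meg 1$. We put the empty word in $D$. It then suffices to find, for each $1\mik n<M$, a subset of $P^n$ of density at least $\eta$ that contains no box.

Select each element of $P^n$ independently with probability $(1+\eta)/2$. By Markov's inequality applied to the complement, the selected set has density at least $\eta$ with probability at least $1/2$. There are at most $B^{nb^{k-1}}$ boxes. Each has $B^{k-1}$ elements, and so it is entirely selected with probability at most $\exp\big(-(1-\eta)B^{k-1}/2\big)$. Since $n<M$ and $B=Ab$, we have
\[ (1-\eta)B^{k-1}/2>2nb^{k-1}\log B. \]
Thus the expected number of selected boxes is at most $B^{-nb^{k-1}}\mik 1/4$, and a suitable set exists.
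\end{proof}

If $1/4<\ee<1$, apply Lemma \ref{l83} with $\eta=\ee$. It gives
\[ \udhl(b_1,...,b_d|k,\ee)>M\meg\frac{(1-\ee)A^{k-1}}{4\log B}\meg\frac{(1-\ee)A^{k-1}}{16\,\ee\log B}. \]
If $\ee\mik 1/4$, apply it with $\eta=1/2$. The resulting set has weight at least $M/2$, and so, by Lemma \ref{l81},
\[ \udhl(b_1,...,b_d|k,\ee)>\frac{M}{2\ee}-M\meg\frac{M}{4\ee}\meg\frac{A^{k-1}}{32\,\ee\log B}. \]
This proves part (b). \qed


\section{Sets of density close to one}

In this section we prove Theorem \ref{t15}. We may assume that $b_d=b$. Let $\bfcu=(T_1,...,T_{d-1})$ and $P'=P_1\times ...\times P_{d-1}$, so that $|P'|=A\meg 2$. The notation of \S 2 will also be used for $\bfcu$. Set
\[ \delta=A^{1-k}/6, \qquad M=\big\lceil 2b^2k^2\log(1/\delta)\big\rceil, \qquad N=1+(k-1)M. \]
Since $\log(1/\delta)\mik(k+2)\log A$ and $(k-1)(k+2)\mik 9k^2/8$, we have
\[ N\mik k+\tfrac94\, b^2k^4\log A\mik 3b^2k^4\log A. \]
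Fix $L\subseteq\nn$ with $|L|=N$ and a set $D$ with $\dens_n(D)\meg 1-\delta$ for all $n\in L$. It suffices to show that $D$ is not $k$-free.

\subsection{Cost functions}

Here we count subtrees only in the first $d-1$ coordinates. In the last coordinate we keep track of existence alone, which is what saves the factor $b$ at each level.

\begin{defn} \label{d91}
Let $\sigma\subseteq\nn$ be nonempty and finite and let $n=\min\sigma$. A map $\rho:\strong_\sigma(\bfcu)\times T_d(n)\to[0,1]$ is a \emph{cost function for $\sigma$} if the following holds. Whenever $z\in T_d(n)$ and $\mathcal{Y}\subseteq\strong_\sigma(\bfcu)$ satisfy $\sum_{\bfcy\in\mathcal{Y}}\rho(\bfcy,z)<1$, there is $R\in\strong_\sigma(T_d)$ with root $z$ such that $\otimes(\bfcy,R)\subseteq D$ for every $\bfcy\in\mathcal{Y}$.
\end{defn}

A cost function remains one if we increase its values within $[0,1]$. So its mean can be raised to any larger value not exceeding $1$.

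\begin{lem} \label{l92}
Let $\rho$ be a cost function for $\sigma$ with mean $c$, where $\delta\mik c\mik 1$. Let $W$ consist of $M$ elements of $L$, all smaller than $n=\min\sigma$. Then for some $m\in W$ there is a cost function for $\sigma\cup\{m\}$ with mean at most $\delta+A(1+1/k)c$.
\end{lem}

\begin{proof}
For $z\in T_d$ with $|z|\mik n$, let $\bar\rho(\bfcy,z)$ be the average of $\rho(\bfcy,z')$ over all extensions $z'\in T_d(n)$ of $z$. For $|z|<n$ let $\rho^*(\bfcy,z)=\max_{q\in P_d}\bar\rho(\bfcy,z^{\con}q)$. We first find $m\in W$ with
\begin{equation} \label{e91}
\ave_{\bfcy}\,\ave_{z\in T_d(m)}\,\rho^*(\bfcy,z)\mik(1+1/k)c.
\end{equation}

Let $h(x)=x\log x$, with $h(0)=0$, and set $H_m=\ave_{\bfcy}\,\ave_{z\in T_d(m)}\,h\big(\bar\rho(\bfcy,z)\big)$. By convexity, $c\log c\mik H_0\mik ...\mik H_n\mik 0$. Hence there is $m\in W$ with
\begin{equation} \label{e92}
H_{m+1}-H_m\mik \frac{c\log(1/c)}{M}\mik\frac{c}{2b^2k^2}.
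\end{equation}
Now let $(f_q)_{q\in P_d}$ be nonnegative numbers with mean $f>0$, and put $\Delta=\ave_q\, h(f_q)-h(f)$. These numbers lie in $[0,bf]$, and $h''\meg 1/(bf)$ on $(0,bf]$. By Taylor's theorem,
\[ \Delta\meg\frac{\ave_q(f_q-f)^2}{2bf}\meg\frac{(\max_q f_q-f)^2}{2b^2f}. \]
Thus $\max_qf_q\mik f+b\sqrt{2f\Delta}$, and this also holds when $f=0$. Apply it to $f_q=\bar\rho(\bfcy,z^{\con}q)$ and average over $\bfcy$ and $z\in T_d(m)$. By the Cauchy--Schwarz inequality, the left side of (\ref{e91}) is at most $c+b\sqrt{2c(H_{m+1}-H_m)}$. So (\ref{e91}) follows from (\ref{e92}).

By Fact \ref{f21}, each element of $\strong_{\sigma\cup\{m\}}(\bfcu)$ is uniquely of the form $y*\bfcx$. For $z\in T_d(m)$ define
\[ \rho'(y*\bfcx,z)=\min\Big\{1,\ 1-\mathbf{1}_D(y,z)+\sum_{p\in P'}\rho^*(\bfcx_p,z)\Big\}. \]
If $y*\bfcx$ and $p\in P'$ are independent and uniform, then $y$ is uniform in $(P')^m$ and $\bfcx_p$ is uniform in $\strong_\sigma(\bfcu)$. By (\ref{e91}), the mean of $\rho'$ is at most $\delta+A(1+1/k)c$.

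It remains to check that $\rho'$ is a cost function. Suppose that the sum of $\rho'(\cdot,z)$ over a family $\mathcal{Y}'$ is less than $1$. Then the truncation at $1$ affects none of its terms. In particular, $(y,z)\in D$ whenever $y*\bfcx\in\mathcal{Y}'$. Moreover, the family
\[ \mathcal{Y}=\{\bfcx_p: y*\bfcx\in\mathcal{Y}',\ p\in P'\} \]
satisfies $\sum_{\bfcy\in\mathcal{Y}}\bar\rho(\bfcy,z^{\con}q)<1$ for every $q\in P_d$. By averaging, each $z^{\con}q$ has an extension $z_q\in T_d(n)$ with $\sum_{\bfcy\in\mathcal{Y}}\rho(\bfcy,z_q)<1$. Hence there is $R_q\in\strong_\sigma(T_d)$ with root $z_q$ such that $\otimes(\bfcy,R_q)\subseteq D$ for all $\bfcy\in\mathcal{Y}$. By Fact \ref{f21}, the strong subtree $R=\{z\}\cup\bigcup_{q\in P_d}R_q$ is as required for $\mathcal{Y}'$.
\end{proof}

\subsection{Proof of Theorem \ref{t15}}

Define $c_0=\delta$ and $c_j=\delta+A(1+1/k)c_{j-1}$. For $0\mik j\mik k-1$ we have
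\[ \delta\mik c_j\mik e\delta\,(1+A+...+A^{k-1})\mik 2e\delta A^{k-1}=e/3<1. \]
At level $\max L$, the function $1-\mathbf{1}_D$ is a cost function for $\{\max L\}$ with mean at most $c_0$. Cut the rest of $L$ into $k-1$ blocks of $M$ consecutive elements, and apply Lemma \ref{l92} to these blocks from the highest to the lowest. Before the $j$-th application we raise the mean of the current cost function to exactly $c_{j-1}$.

We end with a set $\sigma\subseteq L$ of cardinality $k$ and a cost function $\rho$ for $\sigma$ with mean at most $c_{k-1}<1$. So $\rho(\bfcy,z)<1$ for some $\bfcy$ and $z$. Definition \ref{d91}, applied to $\mathcal{Y}=\{\bfcy\}$, gives a vector strong subtree $(\bfcy,R)$ of height $k$ whose level product is contained in $D$. \qed


\end{document}
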